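\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theo}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rema}{Remark}
\newtheorem{prob}{Problem}
\begin{document}

\title[Leafwise fixed points and the contact condition.]
{Leafwise fixed points and the contact condition:
a counterexample and a corrected theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem stated by D. Dragnev asserts that a Hamiltonian map of
$\R^{2n}$ sends some point of a compact coisotropic submanifold of
contact type into its own leaf, provided its energy is below the
Floer--Hofer capacity of the submanifold. We show that this is
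false, already for hypersurfaces in $\R^4$. We then give a short
proof of the statement under one additional exactness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed coisotropic submanifold of $\R^{2n}=\C^n$,
equipped with $\omega_0=\sum dx_j\wedge dy_j$. The kernel of
$\omega_0|_N$ is tangent to a foliation, whose leaf through $x$ we
write as $\mathcal L_xN$. Call $x\in N$ a \emph{leafwise fixed point}
of a map $\phi$ if $\phi(x)\in\mathcal L_xN$. The following question
goes back to J. Moser, \cite{M}.

\begin{prob}
Which conditions on $N$ and on a symplectic map $\phi$ force the
existence of a leafwise fixed point?
\end{prob}

The submanifolds considered here were introduced by Ph. Bolle,
\cite{B}.

\begin{df}
A closed coisotropic submanifold $N$ of codimension $k\geq1$ has
\emph{$k$-contact type} if $\omega_0|_N$ has primitives
$\alpha_1,\dots,\alpha_k$ whose restrictions to $\ker\omega_0|_N$ are
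everywhere linearly independent. It has \emph{restricted} contact type
if these can be chosen to extend to primitives of $\omega_0$ on
$\R^{2n}$.
\end{df}

The main theorem of D. Dragnev's paper \cite[Theorem 1]{D} is the
following assertion.
\begin{itemize}
\item[$(*)$] \emph{If $N$ has $k$-contact type and $\phi$ is a
Hamiltonian map with $E(\phi)<c_{FH}(N)$, then $\phi$ has a leafwise
fixed point on $N$.}
\end{itemize}
A Hamiltonian map is the time-one map of a compactly supported
function $K$ on $[0,1]\times\R^{2n}$. Its energy $E(\phi)$ is the
infimum of $\sup K-\inf K$ over all such $K$. The Floer--Hofer capacity
$c_{FH}$ is recalled in Section \ref{symh}.

Our aim was a simpler proof of $(*)$. No proof at this level of
generality exists, because $(*)$ is false.

\begin{theo}\label{T1}
For every $n\geq2$ and $0<\varepsilon<1/2$ there are a closed connected
hypersurface $N\subset\R^{2n}$ of $1$-contact type and a Hamiltonian
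map $\phi$ such that
$$E(\phi)\leq\tfrac12<1-\varepsilon\leq c_{FH}(N),$$
and $\phi$ has no leafwise fixed point on $N$.
\end{theo}

One further hypothesis repairs the statement. Extend each $\alpha_j$
to a primitive $\lambda_j$ of $\omega_0$ on a tubular neighborhood of
$N$; the extension is unique up to an exact form. Then
$\phi^*\lambda_j-\lambda_j$ is defined and closed near
$N\cap\phi^{-1}(N)$.

\begin{theo}\label{T2}
Let $N$ have $k$-contact type and let $\phi$ be a Hamiltonian map with
$E(\phi)<c_{FH}(N)$. Let $I:N\to\R^m$ be a smooth map which is constant
on every leaf (for instance $I=0$), and put
$$Z=\{x\in N\mid \phi(x)\in N,\ I(\phi(x))=I(x)\}.$$
If the forms $\phi^*\lambda_j-\lambda_j$, $j=1,\dots,k$, are exact on a
neighborhood of $Z$, then $\phi$ has a leafwise fixed point on $N$.
\end{theo}

Moser treated maps which are $C^1$-close to the identity. For
hypersurfaces of restricted contact type in $\R^{2n}$, I. Ekeland and
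H. Hofer, \cite{EH1}, obtained global results, and Hofer, \cite{H},
showed that a bound on the energy suffices. His theorem was extended,
still for restricted contact type, by V. Ginzburg, \cite{Gi}, by
P. Albers and U. Frauenfelder, \cite{AF}, and by B. G\"urel, \cite{Gu}.
F. Ziltener, \cite{Z}, treated foliations which are fibrations.
Closest to Theorem \ref{T2} is the work of J. Kang, \cite{K1,K2}. He
allows unrestricted contact type, requires the Hamiltonian vector field
to be supported in a standard neighborhood of $N$, and bounds the
energy by a minimal action. Closest to Theorem \ref{T1} is the work of
Ginzburg and G\"urel, \cite{GG}, who destroy leafwise fixed points by
inserting plugs into a sphere. Their hypersurfaces are not of contact
type. We have not found an earlier counterexample to $(*)$, which is
restated for hypersurfaces in \cite[Corollary 1]{D2}.

The argument of \cite{D} produces leafwise fixed points on
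submanifolds converging to $N$, and must then bound the lengths of the
leafwise arcs. In Lemma 5 of that paper this is done by applying
Stokes' theorem to a Floer cylinder on the strip $\R\times[1/2,1]$. The
integrals over the two edges of the strip are omitted there. Together
they amount to integrating $\phi^*\lambda_j-\lambda_j$ along a path,
and this integral is not controlled in general.

The counterexample is a torus-invariant hypersurface, and $\phi$ is the
quarter turn $(z_1,z_2)\mapsto(z_2,-z_1)$. As is well known, this map
displaces every product torus with $|z_1|\neq|z_2|$. We bend the
hypersurface so that its leaves in $\{|z_1|=|z_2|\}$ preserve the
function $z_1z_2$, whose sign $\phi$ reverses. The capacity is
estimated by means of L. Traynor's ball embeddings, \cite{T}, and of an
elementary instance of the Mayer--Vietoris principle for symplectic
homology, see \cite{CO,V}.

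The proof of Theorem \ref{T2} keeps Dragnev's plan of shrinking
neighborhoods, and Bolle's idea of bounding a length by the energy of a
Floer cylinder. We express this idea through an auxiliary action
functional, as in \cite{CFP,K1}. What we add is a version of that
functional twisted by $\phi$, and a quadratic bound for its error term.
The proof uses one Hamiltonian for each neighborhood and the standard
complex structure. It does without the cofinal family, the Morse
perturbations and the discontinuous Hamiltonians of \cite{D}.

As an application we recover $(*)$ in several cases.

\begin{cor}\label{C}
The assertion $(*)$ holds under any one of the following assumptions.
\begin{enumerate}
\item $N$ has restricted contact type.
\item The leaves of $N$ are the nonempty fibers of a smooth map
$N\to\R^m$.
\item For all $x\in N\cap\phi^{-1}(N)$, the segment from $x$ to
$\phi(x)$ lies in a fixed open tubular neighborhood of $N$.
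\end{enumerate}
\end{cor}

Case (2) includes Lagrangian tori. It also includes the level sets of
harmonic oscillators in \cite[Theorem 2]{D} when the frequencies are
commensurable, since the leaves are then orbits of a linear action of a
compact torus and are separated by finitely many invariant polynomials.
We do not decide that theorem for general frequencies. Nor do we decide
whether, for a fixed $N$ of contact type, all maps of sufficiently small
energy have leafwise fixed points; compare \cite{GG}.

Section \ref{cd} gives the local model of $N$, and Section \ref{symh}
lists the facts about symplectic homology that we use. Theorem \ref{T1}
is proved in Section \ref{ce}. Theorem \ref{T2} and the corollary are
proved in Section \ref{mt}, which is independent of Section \ref{ce}.

\section{Consequences of the contact condition.}\label{cd}

Our sign convention is $\omega_0(X_H,\cdot)=-dH$. Let $N$ have
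$k$-contact type, and let $R_1,\dots,R_k$ be the frame of
$\ker\omega_0|_N$ dual to $\alpha_1,\dots,\alpha_k$. We recall Bolle's
normal form. On $N\times\R^k$, with coordinates $p$ in the second
factor, the closed form
$$\Omega=\Big(1+\sum_l p_l\Big)\,\omega_0|_N+\sum_l dp_l\wedge\alpha_l$$
is non-degenerate for small $p$. The submanifold $N\times\{0\}$ is
coisotropic and carries the form $\omega_0|_N$. Two coisotropic
embeddings of a closed manifold which induce the same $2$-form have
symplectomorphic neighborhoods, by a map extending the identity,
\cite{Go}. So for small $\delta$ we may regard
$$V_\delta=N\times\{|p|<\delta\}$$
as a neighborhood of $N$ in $\R^{2n}$ on which $\omega_0=\Omega$. We
take $\lambda_j=\alpha_j+\sum_l p_l\alpha_l$.

Since $\Omega(R_l,\cdot)=-dp_l$, a function $h=h(p)$ satisfies
\begin{equation}\label{flow}
X_h=\sum_l\tau_lR_l,\qquad
\lambda_j(X_h)=\tau_j+\langle p,\tau\rangle,
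\qquad\text{where }\tau=\nabla h(p).
\end{equation}
Its flow fixes $p$ and moves the $N$-coordinate along the leaves.

\section{Review of symplectic homology and of the capacity $c_{FH}$.}
\label{symh}

The material of this section is standard and is taken from
\cite{FH,FHW,He}. Coefficients are in $\Z_2$. We write
$B(w)=\{\pi|z|^2<w\}$ for the ball of capacity $w$, and
$\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$.

\subsection{Floer homology.}
We use Hamiltonians on $S^1\times\C^n$ which, outside a compact set,
are the sum of a function of $t$ and of $\nu|z|^2$, with $\nu>0$ and
$\nu\notin\pi\Z$. An \emph{orbit} is a $1$-periodic orbit, and its
action is
$$\A_H(x)=\int_{S^1}x^*\lambda-\int_0^1H(t,x(t))\,dt.$$
The complex $CF_*^{[a,b)}(H)$ is generated by the orbits with action in
$[a,b)$, and its homology is $HF_*^{[a,b)}(H)$. If $a$ and $b$ are not
critical values, only these orbits have to be non-degenerate, and
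otherwise degenerate ones are handled by a small perturbation. Flat
non-degenerate minima have degree $n$.

Fix a smooth function $\kappa$ with $\kappa=0$ for $s\leq0$,
$\kappa=1$ for $s\geq1$, and $\kappa'>0$ in between. For $H_-\leq H_+$
put $L_s=H_-+\kappa(s)(H_+-H_-)$. The monotonicity map
$CF_*^{[a,b)}(H_-)\to CF_*^{[a,b)}(H_+)$ counts solutions
$u:\R\times S^1\to\C^n$ of
\begin{equation}\label{floer}
u_s=J\big(u_t-X_{L_s}(u)\big)
\end{equation}
running from an orbit of $H_-$ to an orbit of $H_+$. Here $J$ is a
generic compatible almost complex structure, equal to $i$ at infinity
and as close to $i$ as we wish. With $\|\cdot\|$ the norm of
$L^2(S^1)$,
\begin{equation}\label{energy}
\frac{d}{ds}\A_{L_s}(u(s,\cdot))\leq-\|u_s\|^2 .
\end{equation}
Solutions with bounded action are uniformly bounded together with their
derivatives. The bounds persist under small compactly supported changes
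of $L$ and $J$.

\subsection{Symplectic homology.}
A Hamiltonian is \emph{admissible} for a bounded open set $V$ if it is
negative on $S^1\times\overline V$. The group $S_*^{[a,b)}(V)$ is the
direct limit of the groups $HF_*^{[a,b)}(H)$ over admissible $H$. It is
invariant under Hamiltonian maps. An inclusion $V'\subset V$ induces a
functorial restriction $y\mapsto y|_{V'}$. For $0<a<b$, restrictions
commute with the exact sequence
\begin{equation}\label{exact}
S_{n+1}^{[a,b)}(V)\overset{\partial}{\longrightarrow}
S_n^{[0,a)}(V)\longrightarrow S_n^{[0,b)}(V).
\end{equation}
For $0<a<b\leq w$ one has
\begin{equation}\label{ball}
S_n^{[0,b)}(B(w))=\Z_2,\qquad S_{n+1}^{[a,b)}(B(w))=0 .
\end{equation}
In this range of parameters, the generators of the first group
correspond to each other when $b$ is increased or the ball is shrunk.

Given $B=B(w)$, let $Q_B\geq0$ be a convex function of $|z|^2$ which
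vanishes exactly on $\overline B$ and has constant slope in $(0,\pi)$
at infinity. All its orbits are constant. If $q(t)>0$ and
$\int_0^1q<b<w$, then
\begin{equation}\label{gen}
HF_n^{[0,b)}(Q_B-q)\longrightarrow S_n^{[0,b)}(B)
\quad\text{is an isomorphism.}
\end{equation}
Indeed, as we decrease $q$ and steepen $Q_B$ through convex functions
of $|z|^2$, the constant orbits keep their action in $(0,b)$, and all
other orbits have action at least $w$.

\subsection{The capacity $c_{FH}$.}
Choose a large ball $B\supset\overline V$, and let
$\alpha_V^b\in S_n^{[0,b)}(V)$ be the restriction of the generator of
$S_n^{[0,b)}(B)$. The second map in (\ref{exact}) sends $\alpha_V^a$ to
$\alpha_V^b$. The definition of \cite{He}, which is the one used in
\cite{D}, reads
$$c_{FH}(V)=\inf\{b>0\mid\alpha_V^b=0\}.$$
This number is monotone and symplectically invariant. For a compact set
$N$, $c_{FH}(N)$ is the infimum of $c_{FH}(V)$ over open neighborhoods
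$V$ of $N$.

\section{Proof of Theorem \ref{T1}.}\label{ce}

\subsection{The capacity of a boundary.}
In this subsection $N$ is any closed connected hypersurface in
$\R^{2n}$, and $U$ is the bounded component of its complement.

\begin{lm}\label{split}
Let $V$ be a bounded open neighborhood of $N$ and let
$B\supset\overline U\cup\overline V$ be a ball. Put $A_1=U\cup V$ and
$A_2=(B\setminus\overline U)\cup V$. For $0<a<b$ the sum of the
restrictions
$$S_*^{[a,b)}(A_1)\oplus S_*^{[a,b)}(A_2)\longrightarrow S_*^{[a,b)}(V)$$
is onto.
\end{lm}

\begin{proof}
Every Hamiltonian admissible for $V$ lies strictly below one of the
form
$$H=H_1+H_2-\eta,\qquad 0<\eta<a,\quad H_1,H_2\geq0,$$
where $H_1$ is supported outside $\overline U\cup\overline V$ and
exceeds $Q_B$ on $\supp Q_B$, and $H_2$ is supported in
$U\setminus\overline V$. So it suffices to reach the classes which come
from such an $H$. The functions
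$$G_1=H_1-\eta,\qquad G_2=H_2+Q_B-\eta$$
are admissible for $A_1$ and $A_2$ respectively. Moreover $G_l\leq H$,
with equality near $\supp H_l$.

Constant orbits of $H$, $G_1$ and $G_2$ have action at most $\eta<a$.
Hence the orbits of $H$ with action at least $a$ fill a compact subset
of $\{H_1>0\}\cup\{H_2>0\}$. Perturb $H_1$ and $H_2$ slightly inside
these open sets, and vary $\eta$ slightly. We may then assume that these
orbits are non-degenerate and that $a,b$ are not critical values. The
generators of $CF^{[a,b)}(G_l)$ are exactly the generators of
$CF^{[a,b)}(H)$ which lie in $\supp H_l$. Thus the sum of the
monotonicity maps
$$CF^{[a,b)}(G_1)\oplus CF^{[a,b)}(G_2)\longrightarrow CF^{[a,b)}(H)$$
is a chain map between two complexes with the same finite basis.

Let $x$ be a generator for $G_l$. Near $x$ the homotopy from $G_l$ to
$H$ does not depend on $s$. So $u(s,t)=x(t)$ solves (\ref{floer}), and
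this solution is regular because $x$ is non-degenerate. By
(\ref{energy}), any other solution starting at $x$ ends at an orbit of
strictly smaller action. The chain map is therefore triangular, with
ones on the diagonal, and is an isomorphism. The lemma follows by
passing to homology and mapping to the direct limits.
\end{proof}

\begin{prop}\label{bdry}
If $\overline{B(w)}$ embeds symplectically into $U$, then
$c_{FH}(N)\geq w$.
\end{prop}

\begin{proof}
After a translation, $0\in N$. Suppose that $c_{FH}(V)<b<w$ for some
bounded open neighborhood $V$ of $N$. By monotonicity we may take $V$
connected.

The sets $U\cup V$ and $(\R^{2n}\setminus\overline U)\cup V$ are open
and connected, and each contains a symplectic copy of $\overline{B(w)}$.
A symplectic embedding of a closed ball is the restriction of a
Hamiltonian map, by the extension after restriction principle,
\cite{EH2,S}. Hamiltonian maps supported in a connected open set act
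transitively on it. So, for $B$ large and $A_1,A_2$ as in Lemma
\ref{split}, there are Hamiltonian maps $\psi_1,\psi_2$ with
$$0\in\psi_l(B(w))\subset A_l .$$
Choose a ball $B'=B(w')$ contained in $V$ and in both sets
$\psi_l(B(w))$, and choose $0<a<\min(b,w')$.

Since $\alpha_V^b=0$, the sequence (\ref{exact}) gives
$\alpha_V^a=\partial y$ for some $y\in S_{n+1}^{[a,b)}(V)$. By Lemma
\ref{split}, $y=y_1|_V+y_2|_V$ with $y_l\in S_{n+1}^{[a,b)}(A_l)$. The
restriction from $A_l$ to $B'$ factors through
$S_{n+1}^{[a,b)}(\psi_l(B(w)))$, which vanishes by (\ref{ball}). Hence
$y|_{B'}=0$, and so $\alpha_V^a|_{B'}=0$. But $\alpha_V^a|_{B'}$ is the
generator of $S_n^{[0,a)}(B')=\Z_2$, a contradiction.
\end{proof}

\subsection{The hypersurface.}
Write $z_j=\sqrt{\mu_j/\pi}\,e^{2\pi i\theta_j}$, so that
$\omega_0=\sum d\mu_j\wedge d\theta_j$ where all $z_j\neq0$. Let
$$\Delta=\{\mu\in\R^n\mid\mu_j>0,\ \mu_1+\dots+\mu_n<1\}.$$
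Fix $1-\varepsilon<w<1$ and a translate $T$ of $w\overline\Delta$
contained in $\Delta$. Choose a point $c\in T$ with $c_1>c_2$, and a
smooth compact convex body $D_0\subset\Delta$ containing $T$ in its
interior. Below, \emph{homogeneous} means positively homogeneous of
degree one in $\mu-c$.

Let $f_0$ be the homogeneous function with $D_0=\{f_0\leq1\}$. It is
smooth and positive away from $c$. The function
$$\ell(\mu)=1-\frac{\mu_1-\mu_2}{c_1-c_2}$$
is also homogeneous, and $\{\ell=1\}$ is the wall $\{\mu_1=\mu_2\}$.
For small $\gamma>0$ choose a smooth, strictly increasing function
$\chi$ on $(0,\infty)$ with
$$\chi(r)=r\ \text{ for }|r-1|\geq\gamma,\qquad\chi(1)=1,\qquad
\chi'(1)=0,$$
and define
$$f=\ell\cdot\chi(f_0/\ell)\ \text{ where }\ell>0,\qquad
f=f_0\ \text{ where }\ell\leq0 .$$
Near a zero of $\ell$ other than $c$ we have $f=f_0$. So $f$ is
homogeneous, and it is smooth and positive away from $c$. As
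$\gamma\to0$, the ratio $f/f_0$ tends uniformly to $1$. We fix $\gamma$
so small that $D=\{f\leq1\}$ lies in $\Delta$ and contains $T$ in its
interior.

At a point of $\partial D$ on the wall we have $f=\ell=1$, and hence
$f_0=1$. Since $\chi'(1)=0$, this gives
\begin{equation}\label{tangent}
df=d\ell\qquad\text{on }\partial D\cap\{\mu_1=\mu_2\}.
\end{equation}

Now put $N=\mu^{-1}(\partial D)\subset B(1)$. This is a closed connected
hypersurface, diffeomorphic to $S^{n-1}\times(S^1)^n$. Its leaves are
the trajectories of
$$X=\sum_j\frac{\partial f}{\partial\mu_j}\,\partial_{\theta_j}.$$
The form $\lambda_1=\sum(\mu_j-c_j)\,d\theta_j$ is a primitive of
$\omega_0$ near $N$, and Euler's identity gives $\lambda_1(X)=f=1$ on
$N$. Thus $N$ has $1$-contact type.

By Traynor's construction, \cite[Proposition 5.2]{T} (see also
\cite{S}), every closed ball of capacity less than $w$ embeds
symplectically into $(w\Delta\times(S^1)^n,\sum d\mu_j\wedge d\theta_j)$.
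A translation in $\mu$ places this manifold inside the domain bounded
by $N$. Proposition \ref{bdry} now yields
$$c_{FH}(N)\geq1-\varepsilon .$$

\subsection{The map.}
The function $G=\frac\pi2(x_1y_2-x_2y_1)$ satisfies
$|G|\leq\frac\pi4|z|^2$. Its flow is given by
$\dot z_1=\frac\pi2z_2$, $\dot z_2=-\frac\pi2z_1$, and preserves $|z|$.
Multiply $G$ by a cutoff function with values in $[0,1]$ which is
supported in $B(1)$ and equals $1$ on a smaller ball containing $N$.
The time-one map $\phi$ of the product has $E(\phi)\leq1/2$, and near
$N$
$$\phi(z_1,z_2,z_3,\dots,z_n)=(z_2,-z_1,z_3,\dots,z_n).$$

Suppose that $z\in N$ and $\phi(z)\in\mathcal L_zN$. The map $\mu$ is
constant on leaves, while $\phi$ interchanges $\mu_1$ and $\mu_2$. So
$\mu(z)$ lies on the wall. By (\ref{tangent}), along the whole leaf
through $z$ the field $X$ is a multiple of
$\partial_{\theta_1}-\partial_{\theta_2}$. The function $z_1z_2$ is
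therefore constant on this leaf, and it is nonzero because
$D\subset\Delta$. But $\phi$ changes its sign. This contradiction proves
Theorem \ref{T1}. \qed

\begin{rema}
In this example
$\phi^*\lambda_1-\lambda_1=(c_1-c_2)(d\theta_1-d\theta_2)$. This form is
not exact on the tori in $N\cap\{\mu_1=\mu_2\}$, in agreement with
Theorem \ref{T2}.
\end{rema}

\section{Proof of Theorem \ref{T2}.}\label{mt}

We may assume that $\phi$ has no fixed point on $N$. Then
$W=\{z\mid\phi(z)\neq z\}$ is a bounded, open, $\phi$-invariant
neighborhood of $N$. Throughout, $\delta>0$ is small and $C$ denotes
constants independent of $\delta$.

\subsection{The Floer cylinder.}
Choose a Hamiltonian generating $\phi$, with oscillation $e$, and
numbers $\eta>0$ and $b$ such that $e+\eta<b<c_{FH}(N)$. Fix smooth
functions $\rho,\sigma\geq0$ of $t$, each of integral $1$, supported in
$(0,1/2)$ and $(1/2,1)$ respectively. Subtracting the supremum of the
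Hamiltonian and reparametrizing time, we get a function $K$ with
$$-e\sigma(t)\leq K(t,\cdot)\leq0 .$$
Its flow $\phi^t$ is the identity for $t\leq1/2$, and $\phi^1=\phi$. Let
$B$ be a ball of capacity greater than $b$ which contains the support of
$X_K$, and hence $\overline W$. The actions of the orbits of $K$ are
bounded, so we can fix $M>0$ with $\A_K(x)+\eta<M$ for all of them.

Choose a smooth function $h:\R^{2n}\to[0,M]$ which depends only on $p$
in $V_\delta$, vanishes on $V_{\delta/2}$, and equals $M$ outside
$V_\delta$. Put
$$H_-=Q_B-\eta-e\sigma(t),\qquad H_+=Q_B-\eta+\rho(t)h+K .$$
Then $H_-\leq H_+$. Also $H_-$ is admissible for $B$, and $H_+$ is
admissible for $V_{\delta/2}$.

\begin{lm}\label{cyl}
Equation (\ref{floer}) with $J=i$ has a solution $u$ with
$\int_\R\|u_s\|^2ds\leq b$ such that, for some sequence
$s_r\to\infty$, the loops $u(s_r,\cdot)$ converge in $C^1$ to an orbit
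$x$ of $H_+$ with $x(0)\in V_\delta$.
\end{lm}

\begin{proof}
Since $b<c_{FH}(V_{\delta/2})$, the class $\alpha^b_{V_{\delta/2}}$ is
nonzero. By (\ref{gen}) it is the image of a class in
$HF_n^{[0,b)}(H_-)$. Approximate $H_-\leq H_+$ and $i$ by regular data,
keeping the inequality and admissibility. The map to
$S_n^{[0,b)}(V_{\delta/2})$ factors through the monotonicity map of
these data, which is therefore nonzero. So (\ref{floer}) has a solution
both of whose ends have action in $[0,b)$.

Pass to a limit of these solutions in $C^\infty_{loc}$. By
(\ref{energy}) we obtain a solution $u$ for the unperturbed data, with
bounded derivatives, with action in $[0,b]$ for all $s$, and with
$\int\|u_s\|^2ds\leq b$. Along a suitable sequence $s_r\to\infty$ it
converges to an orbit $x$ of $H_+$ with $\A_{H_+}(x)\geq0$. If
$x(0)\notin V_\delta$, then $x$ is an orbit of $K$, and $h(x(t))=M$ for
$t\leq1/2$. In that case $\A_{H_+}(x)\leq\A_K(x)+\eta-M<0$, which is
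impossible.
\end{proof}

Write $x(0)=(y,p)$ and $\tau=\nabla h(p)$. Let $y'\in\mathcal L_yN$ be
the image of $y$ under the time-one map of $\sum\tau_lR_l$. By
(\ref{flow}),
\begin{equation}\label{arcs}
x(1/2)=(y',p),\qquad\phi(y',p)=(y,p),\qquad|p|<\delta .
\end{equation}
It remains to bound $\tau$.

\subsection{The error term.}
The choices in this subsection do not depend on $\delta$. Fix $j$. Let
$\beta$ be a $1$-form with compact support in $W$ which equals
$\lambda_j$ near $N$. By hypothesis there is a function $F$, compactly
supported in $W$, such that
$$\zeta=\phi^*\beta-\beta-dF$$
vanishes near $Z$. Thus $\supp\zeta$ is a compact subset of
$W\setminus Z$.

\begin{lm}\label{Phi}
There is a smooth vector-valued function $\Phi$, compactly supported in
$B$, such that $d\Phi(X_h)=0$ for all small $\delta$, and
\begin{equation}\label{zeta}
|\zeta_z|\leq C\,|\Phi(\phi(z))-\Phi(z)|\qquad\text{for all }z\in\R^{2n}.
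\end{equation}
\end{lm}

\begin{proof}
Extend $I$ to a map with compact support in $B$ which is independent of
$p$ near $N$. As $r\to0$, the compact sets
$$Z_r=\{z\in\overline V_r\mid\phi(z)\in\overline V_r,\
I(\phi(z))=I(z)\}$$
decrease to $Z$. Fix a small $r$ for which $Z_r$ misses $\supp\zeta$.
Let $g\geq0$ be a smooth function with compact support in $B$ which
vanishes on $\overline V_r$ and is positive on
$W\setminus\overline V_r$. Put
$$\Phi(z)=\big(g(z),\,g(z)z,\,I(z)\big).$$
For $\delta<r$ we have $d\Phi(X_h)=0$, by (\ref{flow}) and because $I$
is constant on leaves.

Let $z\in W$ satisfy $\Phi(\phi(z))=\Phi(z)$. Since $\phi(z)\neq z$, the
first two components force $g(z)=g(\phi(z))=0$, and so $z\in Z_r$. Hence
$|\Phi\circ\phi-\Phi|$ has a positive minimum on $\supp\zeta$, which
gives (\ref{zeta}).
\end{proof}

\subsection{The length of the leafwise arc.}

\begin{lm}\label{length}
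For small $\delta$ we have $|\tau|\leq C$.
\end{lm}

\begin{proof}
We take $\delta$ so small that $\beta=\lambda_j$ near
$\overline V_\delta$. For $0\leq t\leq1$ put
$$v(s,t)=(\phi^t)^{-1}(u(s,t)),\qquad
\xi=v_t-\kappa(s)\rho(t)X_h(v).$$
Then $\phi(v(s,1))=v(s,0)$. At points where $v\in B$, equation
(\ref{floer}) reads $d\phi^t(\xi)=-iu_s-(1-\kappa)X_K(u)$, so that
\begin{equation}\label{xi}
|v_s|\leq C|u_s|,\qquad|\xi|\leq C\big(|u_s|+1-\kappa(s)\big).
\end{equation}
Only such points will matter, because $\beta$, $\phi^*\beta$, $F$,
$dh$, $\Phi$ and $\Phi\circ\phi$ are supported in $B$. Define
$$\beta_t=\beta+\Big(\int_0^t\sigma\Big)(\phi^*\beta-\beta),$$
$$\B(s)=\int_0^1\big[\beta_t(v_t)-\kappa(s)\rho(t)h(v)
+\sigma(t)F(v)\big]\,dt .$$
To differentiate $\B$ we use the identity
$$\partial_s\big(\beta_t(v_t)\big)=d\beta_t(v_s,v_t)
+\partial_t\big(\beta_t(v_s)\big)-\sigma\,(dF+\zeta)(v_s).$$
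The middle term integrates to zero, since $\beta_1=\phi^*\beta_0$ and
$\phi(v(s,1))=v(s,0)$. Where $\rho X_h\neq0$ we have
$d\beta_t=\omega_0$, so $d\beta_t(v_s,\rho X_h)=\rho\,dh(v_s)$.
Therefore
\begin{equation}\label{der}
\B'(s)=\int_0^1\big[d\beta_t(v_s,\xi)-\sigma\,\zeta(v_s)
-\kappa'\rho\,h(v)\big]\,dt .
\end{equation}

\emph{The region $|s|\leq1$.} There is $s_0\in[-1,0]$ at which
$\|u_s\|^2\leq b$. Since $\kappa(s_0)=0$, we have $v_t=\xi$ there, and
(\ref{xi}) gives $|\B(s_0)|\leq C$. By (\ref{xi}), (\ref{der}) and
$0\leq h\leq M$, we have $|\B'|\leq C(1+\|u_s\|^2)$. Hence
$|\B(1)|\leq C$.

\emph{The region $s\geq1$.} Here $\kappa=1$, so $|\xi|\leq C|u_s|$. As
$d\Phi(X_h)=0$, we have $\partial_t\Phi(v)=d\Phi(\xi)$ on $[0,1]$. On
$[1/2,1]$, where $v_t=\xi$, we also have
$\partial_t\Phi(\phi(v))=d(\Phi\circ\phi)(\xi)$. Using
$\phi(v(s,1))=v(s,0)$ once more, we find for $t\in[1/2,1]$ that
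\begin{align*}
|\Phi(\phi(v(s,t)))-\Phi(v(s,t))|
&\leq|\Phi(\phi(v(s,t)))-\Phi(\phi(v(s,1)))|\\
&\qquad+|\Phi(v(s,0))-\Phi(v(s,t))|\ \leq\ C\|u_s\| .
\end{align*}
By (\ref{zeta}) it follows that $|\zeta_{v(s,t)}|\leq C\|u_s\|$ whenever
$\sigma(t)\neq0$. Now (\ref{der}) gives $|\B'|\leq C\|u_s\|^2$. Since
$\int\|u_s\|^2ds\leq b$, we conclude that $|\B(s)|\leq C$ for all
$s\geq1$.

Finally, the paths $v(s_r,\cdot)$ converge in $C^1$ to the path which
follows $x$ on $[0,1/2]$ and then rests at $x(1/2)$. By (\ref{flow}),
$$\lim_{r\to\infty}\B(s_r)=\tau_j+\langle p,\tau\rangle-h(p)+F(x(1/2)).$$
Thus $|\tau_j+\langle p,\tau\rangle|\leq C$. This holds for every $j$,
so $|\tau|\leq\sqrt k\,(C+\delta|\tau|)$, and the lemma follows.
\end{proof}

Now let $\delta\to0$ along a sequence for which $y$ and $\tau$
converge, say to $y_0\in N$ and $\tau^0\in\R^k$. Then $y'$ converges to
the image $y_0'$ of $y_0$ under the time-one map of
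$\sum\tau^0_lR_l$, and $y_0'$ lies on the leaf through $y_0$. By
(\ref{arcs}), $\phi(y_0')=y_0$. So $y_0'$ is a leafwise fixed point, and
Theorem \ref{T2} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C}]
In case (1) the forms $\phi^*\lambda_j-\lambda_j$ are closed on all of
$\R^{2n}$, and hence exact.

In case (2) take for $I$ the given map. Then $Z$ is the set of leafwise
fixed points. If it were empty, the exactness hypothesis would hold
trivially, and Theorem \ref{T2} would produce a point of $Z$.

In case (3) take $I=0$. The forms $\vartheta_j=\lambda_j-\lambda$ can be
taken to be defined and closed on the given tubular neighborhood. Near
$Z$, the map $\phi$ is homotopic to the inclusion through maps into that
neighborhood, so $\phi^*\vartheta_j-\vartheta_j$ is exact there. The
form $\phi^*\lambda-\lambda$ is exact as well, and Theorem \ref{T2}
applies.
\end{proof}

\end{document}
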